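\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[On the number of jumps of a minimizer]{On the number of jumps for Kobayashi-Warren-Carter type energies with fidelity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{total variation, fidelity, jump, averaging, Kobayashi-Warren-Carter energy}

\begin{abstract}
We study a Rudin-Osher-Fatemi type energy on an interval in which the cost of a jump is a strictly subadditive function of its size.
Giga, Kubo, Kuroda, Okamoto and Sakakibara showed that for continuous data every minimizer is piecewise constant, with an explicit bound on the number of jumps.
We give a short proof of their theorem.
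We concentrate the increasing part of a minimizer on a small interval into one jump and average over the position of this jump.
The data cancel in the average.
For this reason the proof applies to all bounded measurable data, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction} \label{SIn}

We study a variant of the total variation which favors one large jump over several small ones.
Let $\Omega=(a,b)$ be a bounded interval.
For $u\in BV(\Omega)$, we write $Du$ for the distributional derivative, $u(x\pm0)$ for the one-sided limits and $J_u$ for the set of jump points.
Given $K\colon[0,\infty)\to[0,\infty)$, we put
\[
	TV_K(u) = |Du|(\Omega\setminus J_u) + \sum_{x\in J_u} K\left(|u(x+0)-u(x-0)|\right).
\]
For $g\in L^2(\Omega)$ and $\lambda>0$, the energy to be minimized over $BV(\Omega)$ is
\[
	TV_{Kg}(u) = TV_K(u) + \mathcal{F}(u), \quad
	\mathcal{F}(u) = \frac\lambda2 \int_a^b |u-g|^2\,dx.
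\]
The choice $K(\rho)=\rho$ gives the denoising model of Rudin, Osher and Fatemi \cite{ROF}, which creates no jump that is absent from the data \cite{CCN}.
The choice $K(\rho)=\rho/(1+\rho)$ comes from a singular limit of the Kobayashi-Warren-Carter energy \cite{GOU}, \cite{GOSU}.
In this case a minimizer is a step function even when $g$ is smooth.
This was shown by Giga, Kubo, Kuroda, Okamoto and Sakakibara \cite{GKKOS} for every continuous $g$ and every $K$ with the following properties.
\begin{enumerate}
\item[(K1)] $K(0)=0$, and $K$ is non-decreasing and lower semicontinuous.
\item[(K2)] To each $M>0$ there corresponds $C_M>0$ with
\[
	K(\rho_1)+K(\rho_2) \ge K(\rho_1+\rho_2) + C_M\rho_1\rho_2
\]
whenever $\rho_1,\rho_2\ge0$ and $\rho_1+\rho_2\le M$.
\item[(K3)] $K(\rho)/\rho\to1$ as $\rho\downarrow0$.
\end{enumerate}
By (K2), $K$ is subadditive.
By (K1) and (K3), for each $M>0$ there is $c_M>0$ with
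\begin{equation} \label{Ec}
	K(\rho)\ge c_M\rho \quad\text{for}\quad 0\le\rho\le M.
\end{equation}

Our purpose is to give a short proof of their result, in the following stronger form.
Here $[r]$ and $\lceil r\rceil$ denote $r$ rounded down and up to an integer.

\begin{thm} \label{TMain}
Suppose that (K1), (K2) and (K3) hold.
Let $g\in L^\infty(a,b)$, and let $M>0$ satisfy $M\ge\esssup g-\essinf g$.
Then every minimizer $U\in BV(a,b)$ of $TV_{Kg}$ is piecewise constant with finitely many jumps, and $\essinf g\le U\le\esssup g$.
Any two jump points are at distance at least $B_M/\lambda$, where $B_M=\min\{c_M/M,\,2C_M\}$.
The number $m$ of jumps satisfies
\begin{equation} \label{Em}
	m \le \left\lceil (b-a)\lambda/B_M \right\rceil
	\le \left[ (b-a)\lambda/A_M \right]+1,
\end{equation}
where $A_M=\min\{c_M/M,\,C_M\}$.
\end{thm}

For monotone data the constant $c_M$ drops out.

\begin{thm} \label{TMon}
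In Theorem \ref{TMain}, suppose in addition that $g$ is monotone.
Then $U$ is monotone in the same direction, and $m\le\left\lceil (b-a)\lambda/(2C_M)\right\rceil$.
\end{thm}

For $g\in C[a,b]$, Theorem \ref{TMain} contains \cite[Theorem 1.1]{GKKOS}, whose bound is the last one in \eqref{Em}.
The proof given there first describes $U$ off the coincidence set $\{U=g\}$ and shows that $U$ is monotone between nearby coincidence points.
It then estimates $\int(g-U)\,dx$ on each facet, and it excludes nearby jumps and continuous growth by separate comparisons.

Our proof rests on one comparison which needs no information on the relative position of $U$ and $g$.
Let $\nu$ be the positive part of $DU$ on an interval $I$.
Suppose that its mass $\rho$ lies in $(0,M]$, and let $w(x)=\nu((a,x])$.
We form a competitor $v_t$ by replacing $\nu$ with a single jump of size $\rho$ at a point $t$.
The negative part of $DU$ is left alone, so $U$ need not be monotone on $I$.
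One application of (K2) gives
\begin{equation} \label{EGain}
	TV_K(U)-TV_K(v_t) \ge C_M \sup_\Omega w(\rho-w).
\end{equation}
If $t$ is distributed according to $\nu/\rho$, then the mean of $v_t$ is $U$.
Hence $g$ disappears from the mean change of the fidelity:
\begin{equation} \label{ELoss}
	\frac1\rho\int_\Omega \left(\mathcal{F}(v_t)-\mathcal{F}(U)\right) d\nu(t)
	= \frac\lambda2\int_I w(\rho-w)\,dx.
\end{equation}
If the length $|I|$ is less than $2C_M/\lambda$, minimality forces $w(\rho-w)\equiv0$, that is, $\nu$ is a single jump.
This excludes an absolutely continuous part, a Cantor part and an accumulation of jumps at the same time.
It then remains to count the jumps of a step function, which is elementary.

The extension to $g\in L^\infty(a,b)$ is conjectured in the introductions of \cite{GKKOS} and \cite{GKOS}.
For such data, \cite[Corollary 1.5]{GKKS} gives at least one piecewise constant minimizer and bounds its number of jumps, but it leaves open whether there are minimizers of another kind.
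Theorem \ref{TMon} contains \cite[Theorem 1.2]{GKKOS}.
The constant $2C_M$ for monotone data is due to \cite[Theorem 1.3, Corollary 1.4]{GKKS}, where it is obtained through approximation by step functions.

Several of our ingredients have appeared before.
The inequality in Lemma \ref{LPhi}~(iii) is essentially \cite[Lemma 3.3]{GKKOS}.
Merging jumps and cutting off a peak are used in \cite[Lemma 4.7, Theorem 3.4]{GKKOS}.
For monotone $g$ and functions with three values, an upper bound corresponding to \eqref{ELoss} is proved in \cite[Section 3]{GKKS} by placing the jump optimally.
Collecting part of a derivative into one jump is also familiar from other one-dimensional problems; see \cite{GP}, \cite{LMS}.
Our averaging amounts to rounding $w$ to $0$ or $\rho$ at a uniformly distributed threshold, a classical device in optimization and segmentation \cite{KT}, \cite{CEN}.
Spadaro \cite{S} uses such a rounding to show that minimizers of planar grain boundary energies with a strictly concave tension and no fidelity take finitely many values.
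What we add is to round only the positive variation of $U$ on a short interval, so that the loss \eqref{ELoss} and the gain \eqref{EGain} are expressed by the same function $w(\rho-w)$.
Concavity of $K$ is not required.
We use no result of these papers, only basic facts on $BV$ functions of one variable \cite[Section 3.2]{AFP}.

Section \ref{SPre} records elementary properties of $TV_K$ and the bound for the values of a minimizer.
Section \ref{SGe} establishes \eqref{EGain} and \eqref{ELoss} and deduces both theorems.

\section{Elementary properties of the energy} \label{SPre}

From now on (K1), (K2) and (K3) are in force.
We take each $u\in BV(\Omega)$ to be right continuous, with the one-sided limits as its values at $a$ and $b$.
Then $Du(\{x\})=u(x+0)-u(x-0)$, and on an open interval $|Du|$ is the pointwise variation of $u$.
For a finite signed measure $\mu$ on $\Omega$, we define
\[
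	\Phi(\mu) = |\mu|(\Omega\setminus S) + \sum_{x\in S} K\left(|\mu|(\{x\})\right),
\]
where $S\subset\Omega$ is any countable set containing the atoms of $\mu$.
The value does not depend on $S$ because $K(0)=0$.
With this notation, $TV_K(u)=\Phi(Du)$.

\begin{lem} \label{LPhi}
Let $\mu$ and $\nu$ be finite signed measures on $\Omega$.
\begin{enumerate}
\item[(i)] If $|\mu|\le|\nu|$, then $\Phi(\mu)\le\Phi(\nu)$.
\item[(ii)] $\Phi(\mu+\nu)\le\Phi(\mu)+\Phi(\nu)$, with equality if $\mu$ and $\nu$ are mutually singular.
\item[(iii)] $K\left(|\mu|(\Omega)\right)\le\Phi(\mu)<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
We use one set $S=\{x_1,x_2,\ldots\}$ for both measures.
Then (i) and the inequality in (ii) hold term by term, since $K$ is non-decreasing and subadditive.
Mutually singular measures have no common atom and satisfy $|\mu+\nu|=|\mu|+|\nu|$, which gives the equality.

By subadditivity and (K3), $K(\rho)\le nK(\rho/n)\to\rho$ as $n\to\infty$.
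Thus $K(\rho)\le\rho$, and $\Phi(\mu)$ is finite.
With $\rho_0=|\mu|(\Omega\setminus S)$ and $\rho_i=|\mu|(\{x_i\})$, we get
\[
	K(\rho_0+\rho_1+\cdots+\rho_n) \le \rho_0+\sum_{i=1}^n K(\rho_i) \le \Phi(\mu).
\]
Since $K$ is lower semicontinuous, (iii) follows on letting $n\to\infty$.
\end{proof}

\begin{lem} \label{LRange}
If $g\in L^\infty(a,b)$ and $U$ minimizes $TV_{Kg}$, then $\essinf g\le U\le\esssup g$ on $[a,b]$.
\end{lem}
\begin{proof}
Let $v=\min\{\max\{U,\essinf g\},\esssup g\}$.
Truncation does not increase the variation on any interval, so $|Dv|\le|DU|$.
Hence $TV_K(v)\le TV_K(U)$ by Lemma \ref{LPhi}~(i).
Moreover, $|v-g|<|U-g|$ almost everywhere on $\{v\ne U\}$.
By minimality this set is null, and by right continuity it is empty.
\end{proof}

\section{Jumps of a minimizer} \label{SGe}

In this section we first compute the effect of our competitors on $\mathcal{F}$.
We then compare it with their effect on $TV_K$ and prove the theorems.

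\subsection{Mean increase of fidelity}

Let $U\in BV(\Omega)$, and let $\nu$ be a non-negative measure on $\Omega$ of mass $\rho\in(0,\infty)$.
For $x,t\in\Omega$, we set
\begin{equation} \label{Evt}
	w(x)=\nu((a,x]), \quad
	v_t(x) = U(x)-w(x)+\rho\,\mathbf{1}_{[t,b)}(x).
\end{equation}
Thus $v_t\in BV(\Omega)$ and $Dv_t=DU-\nu+\rho\delta_t$, where $\delta_t$ is the Dirac mass at $t$.

\begin{lem} \label{LFid}
For every $g\in L^2(a,b)$,
\[
	\frac1\rho\int_\Omega \left(\mathcal{F}(v_t)-\mathcal{F}(U)\right) d\nu(t)
	= \frac\lambda2\int_a^b w(\rho-w)\,dx.
\]
\end{lem}
\begin{proof}
Put $\varphi_t=v_t-U$ and fix $x$.
As a function of $t$, $\varphi_t(x)$ equals $\rho-w(x)$ on $(a,x]$ and $-w(x)$ on $(x,b)$.
These sets have $\nu$-measure $w(x)$ and $\rho-w(x)$, respectively.
Therefore
\[
	\int_\Omega \varphi_t(x)\,d\nu(t)=0, \quad
	\frac1\rho\int_\Omega \varphi_t(x)^2\,d\nu(t)=w(x)\left(\rho-w(x)\right).
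\]
Now integrate $(v_t-g)^2-(U-g)^2=2(U-g)\varphi_t+\varphi_t^2$ in $t$ and $x$ by Fubini's theorem.
\end{proof}

\subsection{Separation of jumps}

We write $DU=(DU)^+-(DU)^-$ for the Jordan decomposition, and $\mu\lfloor A$ for the restriction of a measure $\mu$ to a set $A$.

\begin{lem} \label{LKey}
Let $g\in L^2(a,b)$ and $M>0$, and let $U$ minimize $TV_{Kg}$.
Let $I\subset\Omega$ be an interval, not necessarily open, with $|I|<2C_M/\lambda$.
Let $\nu$ be $(DU)^+\lfloor I$ or $(DU)^-\lfloor I$.
If $\nu(I)\le M$, then the support of $\nu$ has at most one point.
\end{lem}
\begin{proof}
Replacing $(U,g)$ by $(-U,-g)$ if necessary, we may take $\nu=(DU)^+\lfloor I$.
We may also suppose that $\rho=\nu(I)>0$.
Define $w$ and $v_t$ by \eqref{Evt}, and put $\sigma=\sup_\Omega w(\rho-w)$.

Since $\nu$ and $DU-\nu$ are mutually singular, Lemma \ref{LPhi}~(ii) gives
\[
	TV_K(U)=\Phi(DU-\nu)+\Phi(\nu), \quad
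	TV_K(v_t)\le\Phi(DU-\nu)+K(\rho).
\]
We cut $\nu$ at an arbitrary point $x\in\Omega$.
By Lemma \ref{LPhi}~(ii), (iii) and (K2),
\begin{align*}
	\Phi(\nu) &= \Phi\left(\nu\lfloor(a,x]\right)+\Phi\left(\nu\lfloor(x,b)\right) \\
	&\ge K(w(x))+K(\rho-w(x))
	\ge K(\rho)+C_M\,w(x)\left(\rho-w(x)\right).
\end{align*}
Taking the supremum over $x$ and using the minimality of $U$, we find
\[
	C_M\sigma \le TV_K(U)-TV_K(v_t) \le \mathcal{F}(v_t)-\mathcal{F}(U)
	\quad\text{for all}\quad t\in\Omega.
\]
We average in $t$ by Lemma \ref{LFid}.
Since $w(\rho-w)$ vanishes outside $I$, we obtain
\[
	C_M\sigma \le \frac\lambda2\int_I w(\rho-w)\,dx \le \frac{\lambda|I|}{2}\,\sigma.
\]
As $\lambda|I|/2<C_M$, this forces $\sigma=0$.
But $0<w(x)<\rho$ at any $x$ strictly between two points of the support of $\nu$, so two such points do not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
The bound for the values of $U$ is Lemma \ref{LRange}.

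\emph{Step 1: $U$ is a step function.}
Let $\mu$ be $(DU)^+$ or $(DU)^-$, and suppose that its support is infinite.
Then the support accumulates at some $x_0\in[a,b]$ from one side, say from the right.
Each interval $I=(x_0,x_0+\varepsilon)$ contains infinitely many of its points, while $|I|$ and $\mu(I)$ tend to $0$ as $\varepsilon\downarrow0$.
This contradicts Lemma \ref{LKey}.
Hence $DU$ is a finite combination of Dirac masses.

\emph{Step 2: consecutive jump points $x_1<x_2$ satisfy $x_2-x_1\ge B_M/\lambda$.}
Let $p=U(x_1-0)$ and $r=U(x_2+0)$, and let $q$ be the value of $U$ on $[x_1,x_2)$.
If the two jumps have the same sign, then their sizes add up to $|r-p|\le M$.
Lemma \ref{LKey} with $I=[x_1,x_2]$ shows that $x_2-x_1\ge2C_M/\lambda$.

If the signs are opposite, then $p$ and $r$ lie on the same side of $q$.
Choose $s\in\{p,r\}$ nearest to $q$, and put $\rho=|s-q|\in(0,M]$.
Let $v$ equal $s$ on $[x_1,x_2)$ and $U$ elsewhere.
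This removes one jump of size $\rho$ and makes the other smaller, so by (K1) and \eqref{Ec},
\[
	TV_K(U)-TV_K(v)\ge K(\rho)\ge c_M\rho.
\]
By Lemma \ref{LRange}, $|s-g|\le M$ and $|q-g|\le M$ almost everywhere.
Thus
\[
	\mathcal{F}(v)-\mathcal{F}(U)
	= \frac\lambda2\int_{x_1}^{x_2}(s-q)(s+q-2g)\,dx
	\le \lambda M\rho\,(x_2-x_1).
\]
Minimality gives $x_2-x_1\ge c_M/(\lambda M)$, which completes Step 2.

Since all jump points lie in $(a,b)$, Step 2 yields $m-1<(b-a)\lambda/B_M$.
This is the first inequality in \eqref{Em}.
The second holds because $B_M\ge A_M$.
\end{proof}

\subsection{The case of monotone data}

Here it is enough to show that all jumps have the same sign.

\begin{proof}[Proof of Theorem \ref{TMon}]
By symmetry we may take $g$ non-decreasing.
By Theorem \ref{TMain}, $U$ is a step function.
Suppose that $p=U(x_0-0)>U(x_0+0)=q$ at some $x_0\in\Omega$.
Then $g(x_0)<p$ or $g(x_0)>q$.

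In the first case, put $s=\max\{g(x_0),q\}\in[q,p)$ and replace $U$ by $\min\{U,s\}$ on $(a,x_0)$.
No jump is created or enlarged.
The fidelity strictly decreases, since $g\le s$ on $(a,x_0)$ and $U=p>s$ just to the left of $x_0$.
In the second case, put $s=\min\{g(x_0),p\}\in(q,p]$ and replace $U$ by $\max\{U,s\}$ on $[x_0,b)$, with the same effect.
Both cases contradict minimality, so $U$ is non-decreasing.

Consequently, only the first case of Step 2 above occurs, and $m-1<(b-a)\lambda/(2C_M)$.
\end{proof}

\begin{remark} \label{RExt}
\begin{enumerate}
\item[(i)] Step 1 does not use the boundedness of $g$.
Thus for $g\in L^2(a,b)$, any minimizer in $BV(a,b)$ is piecewise constant with finitely many jumps.
\item[(ii)] Apart from \eqref{Ec}, condition (K3) enters only in Lemma \ref{LPhi}~(iii), where it handles the non-atomic mass $\rho_0$ and makes $\Phi$ finite.
A minimizer always has finite energy.
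If $DU$ is purely atomic, then so are all the measures to which we apply $\Phi$.
For such minimizers both theorems therefore hold with \eqref{Ec} in place of (K3).
This recovers \cite[Theorem 1.4]{GKKOS}, which covers the Potts model.
\end{enumerate}
\end{remark}

\begin{thebibliography}{GKKOS}

\bibitem[AFP]{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem[CCN]{CCN}
V.~Caselles, A.~Chambolle and M.~Novaga,
The discontinuity set of solutions of the TV denoising problem and some extensions,
\emph{Multiscale Model. Simul.} \textbf{6} (2007), 879--894.

\bibitem[CEN]{CEN}
T.~F.~Chan, S.~Esedo\=glu and M.~Nikolova,
Algorithms for finding global minimizers of image segmentation and denoising models,
\emph{SIAM J. Appl. Math.} \textbf{66} (2006), 1632--1648.

\bibitem[GKKOS]{GKKOS}
Y.~Giga, A.~Kubo, H.~Kuroda, J.~Okamoto and K.~Sakakibara,
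On segmentation by total variation type energies of Kobayashi-Warren-Carter type with fidelity,
arXiv:2408.04228.

\bibitem[GKKS]{GKKS}
Y.~Giga, A.~Kubo, H.~Kuroda and K.~Sakakibara,
Segmentation of monotone data by Kobayashi-Warren-Carter type total variation energies,
arXiv:2603.28078.

\bibitem[GKOS]{GKOS}
Y.~Giga, H.~Kuroda, J.~Okamoto and K.~Sakakibara,
From the Kobayashi-Warren-Carter model to the Potts model in image analysis,
arXiv:2612.04984.

\bibitem[GOSU]{GOSU}
Y.~Giga, J.~Okamoto, K.~Sakakibara and M.~Uesaka,
On a singular limit of the Kobayashi-Warren-Carter energy,
Hokkaido University Preprint Series in Mathematics \textbf{1146} (2022).

\bibitem[GOU]{GOU}
Y.~Giga, J.~Okamoto and M.~Uesaka,
A finer singular limit of a single-well Modica-Mortola functional and its applications to the Kobayashi-Warren-Carter energy,
\emph{Adv. Calc. Var.} \textbf{16} (2023), 163--182.

\bibitem[GP]{GP}
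M.~Gobbino and N.~Picenni,
A quantitative variational analysis of the staircasing phenomenon for a second order regularization of the Perona-Malik functional,
arXiv:2205.02467.

\bibitem[KT]{KT}
J.~Kleinberg and \'E.~Tardos,
Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields,
\emph{J. ACM} \textbf{49} (2002), 616--639.

\bibitem[LMS]{LMS}
L.~Lussardi, M.~Morandotti and F.~Stra,
Minimizers of one-dimensional regularization problems with linear and nonlinear total variation,
arXiv:2608.00604.

\bibitem[ROF]{ROF}
L.~I.~Rudin, S.~Osher and E.~Fatemi,
Nonlinear total variation based noise removal algorithms,
\emph{Phys. D} \textbf{60} (1992), 259--268.

\bibitem[S]{S}
E.~Spadaro,
Isotropic grain boundary energies,
arXiv:2612.43350.

\end{thebibliography}

\end{document}
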